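# Fefferman's expansion for weights with no normal regularity

Claude

*Autonomous unpublished manuscript*

## 1. Previous results and what is new

Let $\rho$ be a positively signed defining function of a smoothly bounded strictly pseudoconvex domain. The best results known to me are the following. I cite from memory and could not search the literature.

* Fefferman (1974) and Boutet de Monvel–Sjöstrand (1976) found the full boundary singularity of the unweighted Bergman and Szegő kernels. Localizations near strictly pseudoconvex points of pseudoconvex domains appear in work of Engliš, Huang–Li and Hsiao–Savale.
* Engliš, in the source paper [E], treated the weights $\rho^\alpha e^g$ (Theorem A) and Sobolev norms built from them (Theorem B).
* Engliš (*Weighted Bergman kernels for logarithmic weights*, 2010) extended Theorem A to weights with an expansion in powers of $\rho$ and $\log\rho$. Komatsu has related unpublished work. To my knowledge this is the largest class for which the full singularity is known on general domains. Engliš (J. Math. Pures Appl., 2010) also continued the kernels meromorphically in $\alpha$.
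* For rough radial doubling weights on the disc, Peláez and Rättyä obtained two-sided kernel estimates.

We obtain the full singularity for measures with **no regularity in the normal direction, no asymptotic expansion and no doubling property**, and our condition is necessary as well as sufficient. For example, suppose the weight equals $e^g\omega(\rho)$ near the boundary, where $\omega\ge0$ is any integrable function. Then the kernel has a complete Boutet de Monvel–Sjöstrand expansion **if and only if**
$$\int_0^s\omega\ge cs^N\quad\text{for some }c,N>0\text{ and all small }s.$$

The theorem also covers singular measures, variable exponents $\rho^{\alpha(z)}$ and Sobolev norms. It is local, so the domain need only be pseudoconvex. Within our class we determine exactly when the conclusion of Theorem A holds. We also show that our tangential hypothesis cannot be relaxed by any fixed power loss per derivative.

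Several ideas are borrowed. Comparison with a Cauchy–Fantappiè kernel goes back to Kerzman–Stein. Building an approximate reproducing kernel by integration by parts and correcting it with $\bar\partial$ follows Berman–Berndtsson–Sjöstrand. Lemma 2 is a standard device, used notably by Bell. The main new step is Lemma 5, which moves a rough measure onto the boundary.

## 2. Results

**Geometry.** Let $\Omega=\{\rho>0\}\subset\mathbb C^n$ be a bounded pseudoconvex domain, with $\rho$ smooth and $d\rho\ne0$ on $X=\partial\Omega$. Identify a collar of $X$ with $X\times[0,s_0]$, $s_0\le1$, so that $\rho(\zeta,s)=s$ and $(\zeta,0)=\zeta$. Put
$$d\sigma=\frac{dS}{|\nabla\rho|},\qquad J=(-1)^n\det\begin{pmatrix}\rho&\rho_{\bar k}\\ \rho_j&\rho_{j\bar k}\end{pmatrix}.$$

Let $X_0\subset X$ be open and nonempty, let $U=X_0\times[0,s_0)$, and assume that $-\rho$ is strictly plurisubharmonic on $\overline U$. If $\overline{X_0}$ consists of strictly pseudoconvex points, this is only a normalization: replace $\rho$ by $(1-e^{-A\rho})/A$, which has the same level sets, and shrink $s_0$. Smoothness and local uniformity on $U$ always include the points of $X_0$.

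A smooth function $a(x,z)$ is *flat* if it vanishes to infinite order on $x=z$. It is *almost holomorphic* if $\bar\partial_xa$ is flat, and *almost sesquiholomorphic* if $\partial_za$ is flat too. As in [E, §1], fix an almost sesquiholomorphic $\psi$ with $\psi(z,z)=\rho(z)$ and
$$\operatorname{Re}\psi(x,z)\ge\tfrac12\rho(x)+\tfrac12\rho(z)+c|x-z|^2\qquad(x\in\overline\Omega,\ z\in U).\tag{1}$$

**The measure.** Let $\mu$ be a finite positive measure on $\overline\Omega$ which on $U$ has the form $d\mu_\zeta(s)\,d\sigma(\zeta)$, with $\mu_\zeta$ a measure on $[0,s_0)$. Set
$$W_s(\zeta)=\mu_\zeta([0,s]),\qquad L(\zeta,t)=\int e^{-ts}d\mu_\zeta(s)=t\int_0^\infty e^{-ts}W_s(\zeta)\,ds.$$
Our standing hypothesis is purely tangential.

**(T)** For $s>0$, $W_s\in C^\infty(X_0)$. For every differential operator $D$ on $X_0$ and every $\epsilon>0$, we have $|DW_s|\le Cs^{-\epsilon}W_s$ for $0<s\le s_0$, locally uniformly on $X_0$.

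We also consider the following lower bound.

**(P)** On each compact subset of $X_0$, $W_s\ge cs^N$ for some $c,N>0$ and all $0<s\le s_0$.

Call $\mu$ *layered* if $d\mu=e^{g(\zeta,s)}d\sigma(\zeta)\,d\nu(s)$ on $X\times[0,s_0)$, where $\nu$ is any finite positive measure and $g$ is Borel, smooth in $\zeta$, and bounded together with each of its $\zeta$-derivatives. Layered measures satisfy (T), and for them (P) says $\nu([0,s])\ge cs^N$.

**The space.** Take finitely many operators $P_j=\sum_{|\beta|\le m}p_{j\beta}\partial^\beta$ with coefficients in $C^\infty(\overline\Omega)$, including $P_0=1$. Assume
$$q:=\sum_j\Big|\sum_{|\beta|=m}p_{j\beta}(\partial\rho)^\beta\Big|^2>0\quad\text{on }X_0,$$
and put $\langle f,h\rangle=\sum_j\int P_jf\,\overline{P_jh}\,d\mu$. The *Bergman case* has only $P_0$, so that $m=0$ and $q=1$.

Let $\mathcal A$ be either of the following:

* (a) $A^\infty=\mathcal O(\Omega)\cap C^\infty(\overline\Omega)$;
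* (b) all holomorphic functions of finite norm. In this case we assume $\mu(X)=0$ and $W_s\to0$ in $C^\infty(X_0)$ as $s\to0$. This holds for all layered measures with $\nu(\{0\})=0$.

Let $\mathcal H$ be the completion of $\mathcal A$. When evaluation at $x$ is bounded, let $k_x\in\mathcal H$ represent it. The reproducing kernel is $K(x,y)=\langle k_y,k_x\rangle$.

**Symbols.** For a function $\Lambda(\zeta,t)>0$, let $S(\Lambda)$ be the Fréchet space of smooth functions $a(x,z,t)$ on $\mathbb C^n\times U\times[1,\infty)$ such that
$$|D_{x,z}(t\partial_t)^ka|\le Ct^\epsilon\Lambda(\zeta,t),\qquad z=(\zeta,s),$$
for all $D$, $k$ and $\epsilon>0$, locally uniformly in $(x,z)$. We use the same notation for functions of fewer variables, and write $S^e=S(t^e)$. An expansion $a\sim\sum a_j$ in $S(\Lambda)$ means that $a-\sum_{j<N}a_j\in S(t^{-N}\Lambda)$ for all $N$. Put $d=n-1-2m$.

**Theorem 1.** *Assume (T). The following are equivalent.*

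*(i) For each compact $E\subset U$ there are $C,N$ such that $|f(x)|\le C\rho(x)^{-N}\|f\|$ for all $f\in\mathcal A$ and $x\in E\cap\Omega$.*

*(ii) Evaluations at points of $U\cap\Omega$ are bounded, and*
$$K(x,y)-\int_1^\infty e^{-t\psi(x,y)}\,\tilde b(x,y,t)\,dt\in C^\infty(U\times U)\tag{2}$$
*for an amplitude $\tilde b$ lying locally in some $S^e$.*

*These conditions imply (P). When they hold, one can take $\tilde b\in S(t^d/L)$ almost sesquiholomorphic, with*
$$\tilde b(z,z,t)=b(\zeta,t)\sim\frac{t^d}{L(\zeta,t)}\sum_{j\ge0}t^{-j}\beta_j,\qquad\beta_0=\frac{J(\zeta)}{\pi^nq(\zeta)}.\tag{3}$$
*Each $\beta_j$ is a polynomial, with coefficients in $C^\infty(X_0)$, in the derivatives of positive order of $\log L$ with respect to $(\zeta,\log t)$. These polynomials do not depend on $\mu$.*

*Conversely, (P) implies (i) if $\mu$ is layered, and also if $X_0=X$ and $\mathcal A=A^\infty$.*

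**Corollary.** *In the Bergman case, under (T) and (i), we have for $x=(\zeta,s)$, $s\to0$, and every $\epsilon>0$,*
$$K(x,x)=\big(1+O(s^{1-\epsilon})\big)\frac{J(\zeta)}{\pi^n}\int_1^\infty\frac{e^{-ts}\,t^{n-1}}{L(\zeta,t)}\,dt.$$

Say that $K$ has *Fefferman form of order $\lambda$* if, modulo $C^\infty(U\times U)$, it equals

* $A\psi^{-\lambda-1}$ when $\lambda\notin\mathbb Z$,
* $A\psi^{-\lambda-1}+B\log\psi$ when $\lambda\in\mathbb Z_{\ge0}$,
* $A\psi^{-\lambda-1}\log\psi$ when $\lambda\in\mathbb Z_{<0}$.

Here $A,B$ are almost sesquiholomorphic and $A(\zeta,\zeta)\neq0$ on $X_0$. This is the conclusion of Theorems A and B of [E].

**Theorem 2.** *Consider measures satisfying (T) and (i), with the $P_j$ fixed.*

1. *$K$ has Fefferman form of order $n+\alpha-2m$ if and only if $L\sim\sum_{j\ge0}l_j(\zeta)t^{-\alpha-1-j}$ with $l_j$ smooth and $l_0>0$.*
2. *The kernels of two such measures differ by an element of $C^\infty(U\times U)$ if and only if their transforms $L$ differ by $O(t^{-\infty})$, locally uniformly.*

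Examples and sharpness are in §9.

## 3. Preliminaries

We use two results from several complex variables.

**Kohn's theorem** (see Chen–Shaw, *Partial Differential Equations in Several Complex Variables*, Ch. 6). On a smoothly bounded pseudoconvex domain, $\bar\partial$ maps $C^\infty(\overline\Omega)$ onto the $\bar\partial$-closed forms in $C^\infty_{(0,1)}(\overline\Omega)$.

By the open mapping theorem, a solution can be chosen with $\|u\|_{C^m}\le C\|\bar\partial u\|_{C^l}$ for some fixed $l$. Solutions can also be chosen to depend smoothly on a parameter in a manifold with boundary $V$. Indeed, $C^\infty(V,E)=C^\infty(V)\hat\otimes_\pi E$ for Fréchet spaces $E$, and this tensor product preserves surjections (Grothendieck).

**The Cauchy–Fantappiè formula** (see Range, *Holomorphic Functions and Integral Representations in Several Complex Variables*, Ch. IV). Let $\Omega'$ be bounded with smooth boundary and let $x\in\Omega'$. Let $\eta=\sum\eta_jd\zeta_j$ be smooth on $\partial\Omega'$, with $\sum\eta_j(\zeta_j-x_j)=1$. Then, for $f$ holomorphic in $\Omega'$ and smooth on its closure,
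$$f(x)=(2\pi i)^{-n}\int_{\partial\Omega'}f\,\eta\wedge(d\eta)^{n-1}.$$

**Extension of symbols.** Asymptotic series are summed as usual, with cutoffs in $t$. A symbol $b(z,t)\in S(\Lambda)$ has the extension
$$\tilde b(x,z,t)=\sum_\beta\frac{\partial^\beta_z b(z,t)}{\beta!}(x-z)^\beta\,\kappa\big(\lambda_{|\beta|}(x-z)\big),$$
where $\kappa$ is a cutoff equal to $1$ near $0$. The terms of degree $j$ are $O(\lambda_j^{-1})$ in each seminorm involving fewer than $j$ derivatives. So the series converges in $S(\Lambda)$ if the $\lambda_j$ grow fast enough. Its Taylor series on the diagonal shows that $\tilde b$ is almost sesquiholomorphic. Two such extensions differ by a flat function.

If $a\in S^e$ is flat, then $|Da|\le C_Nt^{e+1}|x-z|^N$ for every $N$. Hence, by (1), locally uniformly on $\overline\Omega\times U$,
$$e^{-t\psi}a=O(t^{-\infty})\quad\text{with all derivatives.}\tag{4}$$

**Lemma 1.** *Under (T) and (P), $1/L$ is locally polynomially bounded in $t$, and $L^{\pm1}\in S(L^{\pm1})$. All derivatives of positive order of $\log L$ in $(\zeta,\log t)$ lie in $S^0$.*

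*Proof.* We have $L\ge e^{-1}W_{1/t}\ge ct^{-N}$. By (T), for $0<\epsilon<1$,
$$|D(t\partial_t)^kL|\le Ct\int_0^\infty(1+ts)^ke^{-ts}(1+s^{-\epsilon})W_s\,ds.$$
The range $s<1/t$ contributes at most $Ct^\epsilon W_{1/t}\le C't^\epsilon L$, because $W_s$ increases with $s$. The range $1/t\le s\le t^{\epsilon-1}$ contributes at most $Ct^{(k+1)\epsilon}L$. The rest is $O(t^{-\infty})$, hence $O(L)$. Thus $L\in S(L)$, and the chain rule gives the other claims. ∎

## 4. Integrals over level sets

Fix a relatively open $V\Subset U$ and a real $\chi\in C_c^\infty(U)$ equal to $1$ near $\overline V$. Fix a compact set $U'=X'\times[0,s_1]\subset U$ whose relative interior contains $\operatorname{supp}\chi$. For integers $M\ge0$ put
$$\|f\|_{(M)}=\sup_{U'\cap\Omega}\rho^M|f|,\qquad [F]_u=\int_XF(\zeta,u)\,d\sigma(\zeta).$$
In §§4–6, $f$ is any element of $\mathcal A$ for which some $\|f\|_{(M)}$ is finite.

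Choose a $(0,1)$ vector field $Z$ on the collar with $Z\rho=1$. Then $Z=\partial_s+Y$, where $Y$ is a complex vector field tangent to the level sets. Put $Z'=Z+\operatorname{div}_\sigma Y$.

**Lemma 2.** *The functions $f(\cdot,u)$ have a distributional limit as $u\to0$, which defines $[fF]_0$. For smooth $F$ supported over $X'$, the function $u\mapsto[fF]_u$ is smooth on $[0,s_1]$, and*
$$\frac d{du}[fF]_u=[fZ'F]_u,\qquad|[fF]_u|\le C_M\|f\|_{(M)}\|F(\cdot,u)\|_{C^{M+1}}.\tag{5}$$

*Proof.* For $u>0$ the identity follows from $\partial_sf=-Yf$ and integration by parts on $X$.

For the estimate we may take $F$ independent of $u$. The identity bounds the derivatives of $[fF]_u$ of order at most $M+1$ by $Cu^{-M}\|f\|_{(M)}\|F\|_{C^{M+1}}$. Apply Taylor's formula at $s_1$ with integral remainder. Since $(v-u)^Mv^{-M}\le1$ for $0<u\le v$, the estimate follows.

Applying the estimate to $Z'^kF$ shows that all derivatives of $[fF]_u$ are bounded. This gives the assertions at $u=0$. ∎

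The fields $\partial_k-\rho_kZ$ are tangent to the level sets and act as $\partial_k$ on holomorphic functions. Substituting them for $\partial_k$ in $P_j$ gives tangential operators $T_j$ with $T_jf=P_jf$. Let $T_j^\top$ be the transpose with respect to $\sigma$, and put
$$Q(\phi,F)=\sum_jT_j^\top(\phi\,\bar P_jF),\qquad\bar P_j=\sum_\beta\bar p_{j\beta}\bar\partial^\beta,\quad\phi\in C^\infty(X_0).$$
For smooth $F$ supported in $\operatorname{supp}\chi$, we claim that
$$\langle f,\bar F\rangle=-\int_0^\infty E_s'(s)\,ds,\qquad E_s(u):=[f\,Q(W_s,F)]_u.\tag{6}$$
Here the prime means $d/du$, and $E_s(u)=0$ for $u\ge s_1$.

In case (a), this follows from Fubini's identity $\int G\,d\mu_\zeta=-\int G'(s)W_s\,ds$, applied to $G=\sum P_jf\,\bar P_jF$.

In case (b), apply that identity to $\theta(s/\delta)G$, where $\theta$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. Let $\delta\to0$. The term containing $\theta'$ tends to zero, since $E_s(s)\to0$ by (5) and the assumption $W_s\to0$. The other terms converge by dominated convergence, since $G\in L^1(\mu)$ and, by (5) and (T), $E_s'(s)=O(s^{-1/2})$.

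From (5), (6) and (T) we obtain, for such $F$,
$$|\langle f,F\rangle|\le C_M\|f\|_{(M)}\|F\|_{C^{M+2m+2}}.\tag{7}$$

## 5. A normal form on the boundary

A family of functionals $R_xf$, smooth in $x\in V\cap\Omega$, is *negligible* if
$$|D_xR_xf|\le C_{D,M}\|f\|_{(M)}\quad\text{for every partial derivative }D_x\text{ and every }M.\tag{8}$$
Write $\equiv$ for equality modulo negligible families. For $c(x,\zeta,t)\in S^e$ define
$$I(c)=\int_1^\infty[f\,e^{-t\psi(x,\cdot)}\chi c]_0\,dt.$$

By (4) and (5), $I(c)\equiv0$ if $c$ is flat. Terms in which $\chi$ is differentiated are negligible too, since $|x-\zeta|$ is then bounded below. Moreover, (5) shows that $I(c)$ satisfies (8) for given $D,M$ as soon as $e\le-M-\operatorname{ord}D-3$. So, modulo negligible families, $I(c)$ depends only on the asymptotic expansion of $c$.

Write $c|_\Delta=c(\zeta,\zeta,t)$.

**Lemma 3.** *There is a linear map $\Theta:S^e\to S^{e-1}$ on almost holomorphic symbols, independent of $e,\mu,V,\chi$, such that*
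$$I(c)\equiv I(c^\flat),\qquad c^\flat(\zeta,t)\sim\sum_{j\ge0}(\Theta^jc)|_\Delta.$$
*It lowers the order of vanishing at $x=\zeta$ by at most $2$. Each Taylor coefficient of $t\Theta c$ at $x=\zeta$ is obtained from finitely many Taylor coefficients of $c$ by differential operators in $(\zeta,\log t)$ with coefficients in $C^\infty(X_0)$.*

*Proof.* Put $v=x-\zeta$ and $c^{(k)}=\int_0^1(\partial_{x_k}c)(\zeta+\tau v,\zeta,t)\,d\tau$. The $c^{(k)}$ are almost holomorphic, and
$$c=c|_\Delta+\sum_k v_kc^{(k)}+\text{flat}.\tag{9}$$

The fields $Y_l=\bar\partial_l-\rho_{\bar l}Z$, $1\le l\le n$, span the tangential $(0,1)$ vectors. Let $h_0=\psi$ and $h_l=Y_l\psi$, with $Y_l$ acting in $\zeta$. These functions are almost holomorphic and vanish at $x=\zeta$. By (9), $h=Hv+\text{flat}$ for an almost holomorphic $(n+1)\times n$ matrix $H$.

The matrix $H_0=H|_\Delta$ is injective. Indeed, $H_0v=0$ says that $v$ is complex tangent and Levi-orthogonal to all complex tangent vectors. Let $A$ be $(H_0^*H)^{-1}H_0^*$ times a cutoff which equals $1$ near the diagonal and is supported where the inverse exists. Then $A$ is almost holomorphic and $v=Ah+\text{flat}$. Hence
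$$c=c|_\Delta+\sum_{l=0}^nh_le_l+\text{flat},\qquad e_l=\sum_kA_{kl}c^{(k)}.$$

Now $h_0e^{-t\psi}=-\partial_te^{-t\psi}$, while $h_le^{-t\psi}=-t^{-1}Y_le^{-t\psi}$ and $Y_lf=0$ for $l\ge1$. Integrate by parts. The boundary term at $t=1$ is negligible by (5). We get $I(c)\equiv I(c|_\Delta)+I(\Theta c)$, where
$$\Theta c=\partial_te_0+t^{-1}\sum_{l\ge1}(Y_l+\operatorname{div}_\sigma Y_l)e_l.$$
This operator has the stated properties, and iteration finishes the proof. ∎

**Lemma 4.** *We have $f(x)\equiv I(\gamma)$, where $\gamma\sim\sum_j\gamma_j(\zeta)t^{n-1-j}$ and $\gamma_0=J/\pi^n$. The $\gamma_j$ do not depend on $\mu,V,\chi$.*

*Proof.* As in (9), write
$$\psi(x,z)-\rho(z)=\sum_j g_j(x,z)(z_j-x_j)$$
with $g_j$ almost holomorphic and $g_j(z,z)=-\rho_j(z)$. A flat error $F$ is absorbed by adding $F\,\overline{(z_j-x_j)}/|z-x|^2$ to $g_j$. Put $G=\sum g_jd\zeta_j$, and define the almost holomorphic function $a$ by
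$$(2\pi i)^{-n}G\wedge(d_\zeta G)^{n-1}=(n-1)!\,a(x,\zeta)\,d\sigma\quad\text{on }X.$$

At $x=\zeta$ the left side is $(2\pi i)^{-n}\partial r\wedge(\bar\partial\partial r)^{n-1}$, where $r=-\rho$. In unitary coordinates with $\partial r=|\partial r|\,dz_n$ at $\zeta$, both this form and $J\,d\sigma$ are universal multiples of $|\partial r|\det(r_{j\bar k})_{j,k<n}\,dS$. The unit ball fixes the constant and gives $a|_\Delta=J/\pi^n$.

To localize, take a smooth $\vartheta\ge0$ which vanishes near $\operatorname{supp}\chi$ and equals $1$ on $\overline\Omega\setminus U'$. Let $\lambda>\max_{\overline\Omega}\rho$ be a regular value of $\rho/\vartheta$ on $\{\vartheta>0\}$. Then $\Omega'=\{\rho-\lambda\vartheta>0\}\subset U'$ has smooth boundary and agrees with $\Omega$ near $\operatorname{supp}\chi$. Its defining function is at most $\rho$. Lemma 2 used no convexity, so it applies on $\Omega'$ with the same bound $\|f\|_{(M)}$.

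Apply the Cauchy–Fantappiè formula on $\Omega'$ with
$$\eta=\chi\frac G\psi+(1-\chi)\frac{\sum\overline{(\zeta_j-x_j)}\,d\zeta_j}{|\zeta-x|^2}.$$
If $f$ is not smooth up to the boundary, extend and normalize $\eta$ near $\partial\Omega'$ for fixed $x$, apply the formula on inner level sets, and pass to the limit by Lemma 2.

The resulting kernel differs from $(n-1)!\,\chi a\psi^{-n}d\sigma$ by a form that is smooth on $\overline V\times\partial\Omega'$. That difference is negligible by Lemma 2. Also $(n-1)!\,\psi^{-n}-\int_1^\infty e^{-t\psi}t^{n-1}dt$ is smooth. Thus $f(x)\equiv I(t^{n-1}a)$, and Lemma 3 completes the proof. ∎

## 6. Moving the measure to the boundary

In this section assume (T) and (P). For $b(\zeta,t)\in S(t^d/L)$ and $x\in V\cap\Omega$, put
$$B_x(z)=\chi(z)\int_1^\infty e^{-t\psi(x,z)}\tilde b(x,z,t)\,dt.$$
By (1), the integral converges in $C^\infty(\overline\Omega)$.

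**Lemma 5.** *There are bidifferential operators $\mathcal B_p$ in $(\zeta,\log t)$, with coefficients in $C^\infty(X_0)$ and independent of $\mu,V,\chi$, such that $\mathcal B_0(L,b)=qLb$ and*
$$\langle f,\overline{B_x}\rangle\equiv I(c),\qquad c\sim\sum_{p\ge0}t^{2m-p}\mathcal B_p(L,b).$$

*Proof.* **Step 1: conjugation.** Put $Q_t(\phi,a)=e^{t\psi}Q(\phi,e^{-t\psi}a)$. This is a bidifferential operator with almost holomorphic coefficients, polynomial in $t$ of degree at most $2m$. On the diagonal,
$$\partial_z\psi=0,\qquad\bar\partial_z\psi=\bar\partial\rho,\qquad Z\psi=1.$$
So the coefficient of $t^{2m}$ is $\phi a$ times a function equal to $q$ on the diagonal.

Put $\mathcal Z=Z'+t(1-Z\psi)$. Then
$$\mathcal Z^k=\sum_{i=0}^kt^{k-i}D_{k,i},\tag{10}$$
where $D_{k,i}$ is a differential operator in $z$, independent of $t$, whose coefficients are almost holomorphic and vanish to order at least $k-2i$ on the diagonal. This follows by induction from $D_{k+1,i}=(1-Z\psi)D_{k,i}+Z'D_{k,i-1}$.

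**Step 2: Taylor expansion in the level.** Fix $x$ and $t$, and let $F=e^{-t\psi}\chi\tilde b$. In (6), write $E_s(u)=e^{-tu}\Phi_s(u)$. By (5),
$$\Phi_s^{(k)}(u)=\big[f\,e^{-t(\psi-u)}\mathcal Z^kQ_t(W_s,\chi\tilde b)\big]_u,\tag{11}$$
and (6) becomes
$$\langle f,\bar F\rangle=\int_0^\infty e^{-ts}\big(t\Phi_s(s)-\Phi_s'(s)\big)ds.$$
The parameter $s$ in $W_s$ is never differentiated. This is why no normal regularity is needed.

Replace $\Phi_s$ by its Taylor polynomial of degree $N-1$ at $u=0$, where $N\ge2$. Since
$$\int_0^\infty e^{-ts}(ts^k-ks^{k-1})W_s\,ds=(-\partial_t)^kL,$$
with convergence in $C^\infty(X_0)$, we obtain
$$\langle f,\bar F\rangle=\sum_{k<N}\frac1{k!}\big[f\,e^{-t\psi}\mathcal Z^kQ_t((-\partial_t)^kL,\chi\tilde b)\big]_0+\mathcal R_N,\tag{12}$$
where
$$|D_x\mathcal R_N|\le\int_0^\infty e^{-ts}(ts^N+s^{N-1})\sup_{0\le u\le s}|D_x\Phi_s^{(N)}(u)|\,ds.$$

**Step 3: the remainder.** On the level $u$, (1) gives $|e^{-t(\psi-u)}|\le e^{tu/2}e^{-ct|x-z|^2}$. Also
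$$t^{N-i}|x-z|^{\max(N-2i,0)}e^{-ct|x-z|^2}\le Ct^{N/2},$$
and each further derivative in $x$ or $\zeta$ costs at most a factor $t$. Every derivative of $W_s$ is $O(1+s^{-1/2})$. By Lemma 1, all derivatives of $\chi\tilde b$ are bounded by constants times one fixed power of $t$. Thus (5), (10) and (11) give
$$|D_x\Phi_s^{(N)}(u)|\le Ce^{tu/2}(1+s^{-1/2})\,t^{N/2+N_1}\|f\|_{(M)},$$
where $N_1$ depends on $D_x$ and $M$ but not on $N$. Integrating in $s$,
$$|D_x\mathcal R_N|\le Ct^{N_1+1/2-N/2}\|f\|_{(M)}.$$
So $\int_1^\infty\mathcal R_N\,dt$ satisfies any given estimate (8) once $N$ is large.

**Step 4: the main terms.** After integration in $t$, the $k$th term of (12) is $\equiv I(c_k)$, where
$$c_k=\tfrac1{k!}\,\mathcal Z^kQ_t((-\partial_t)^kL,\tilde b)\big|_{z=\zeta}.$$
By (10), $c_k$ is a finite sum of terms
$$t^{2m-i}\,h(x,\zeta)\,(D'L)\,(D''\tilde b),\qquad i\ge0.$$
Here $D'$ differentiates in $(\zeta,\log t)$ and $D''$ in $z$. The coefficient $h$ is almost holomorphic, independent of $\mu$, and vanishes to order at least $k-2i$ on the diagonal. The weights $L$ and $1/L$ are taken at the same point $\zeta$ and cancel, so such a term lies in $S^{n-1-i}$.

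Apply Lemma 3 to this term. Its image under $\Theta^j$, restricted to the diagonal, is $t^{2m-p}$ times a bidifferential expression in $(L,b)$, where $p=i+j$. It vanishes unless $k-2i\le2j$, that is, unless $k\le2p$.

So each $p$ receives finitely many contributions, and their sum defines $\mathcal B_p$. For $p=0$ only $i=j=k=0$ occurs, giving $qLb$. The terms with $k<N$ contain all contributions with $2p<N$. Taking $N$ large proves each estimate (8). ∎

Now define $b_j=t^{d-j}\beta_j/L$ recursively by
$$q\beta_j=\gamma_j-\sum_{p=1}^jt^{j-p-d}\,\mathcal B_p(L,b_{j-p}).$$
By induction and the Leibniz rule, the $\beta_j$ are polynomials of the kind described in Theorem 1. They lie in $S^0$ by Lemma 1. Choose $b\sim\sum b_j$ in $S(t^d/L)$. Then
$$\sum_pt^{2m-p}\mathcal B_p(L,b)\sim\gamma.\tag{13}$$
Lemmas 4 and 5 therefore show that
$$R_xf:=f(x)-\langle f,\overline{B_x}\rangle\quad\text{is negligible.}\tag{14}$$

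## 7. Proof of Theorem 1 and the Corollary

**(ii) implies (i).** Put $y=x$ in (2) and use $|f(x)|^2\le K(x,x)\|f\|^2$.

**(i) implies (P).** Let $\zeta$ range over a compact subset of $X_0$. By (4) and Kohn's theorem, there is $f_t\in A^\infty$ with $f_t=e^{-t\psi(\cdot,\zeta)}+O(t^{-\infty})$ in $C^m(\overline\Omega)$. For large $t$ we have $|f_t(\zeta,1/t)|\ge c$. By (1),
$$\|f_t\|^2\le Ct^{2m}\mu\{|z-\zeta|\le t^{-1/3}\}+O(t^{-\infty}).$$
Put $s=C_1t^{-1/3}$ with $C_1$ large. The measure on the right is at most $C\sup_{\operatorname{dist}(\zeta',\zeta)\le s}W_s(\zeta')$. By (T) and Gronwall's inequality, this is at most $C'W_s(\zeta)$. So (i) gives
$$c\le Ct^{2N+2m}W_s(\zeta)+O(t^{-\infty}).$$
This proves (P) for small $s$, and monotonicity gives the rest.

**(i) implies (2) and (3).** We now have (P), hence (14). For $x\in V$, the amplitude of $\partial_zB_x$ is flat. By (4), $\bar\partial\,\overline{B_x}$ extends smoothly to $V\times\overline\Omega$. Kohn's theorem with parameters gives $u_x(z)\in C^\infty(V\times\overline\Omega)$ such that
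$$H_x:=\overline{B_x}-u_x\in A^\infty\qquad(x\in V\cap\Omega).$$

By (i), $x\mapsto k_x$ is antiholomorphic on $V\cap\Omega$. So $r_x=k_x-H_x$ is a smooth $\mathcal H$-valued function there, and
$$\langle f,r_x\rangle=R_xf+\langle f,u_x\rangle\qquad(f\in\mathcal A).\tag{15}$$
By (i), $\|f\|_{(M)}\le C\|f\|$ for some $M$. Hence (14) and (15) show that all derivatives of $r_x$ are bounded in $\mathcal H$, locally uniformly on $V$. Write
$$K(x,y)=\overline{H_x(y)}+\langle r_y,r_x\rangle+\langle H_y,r_x\rangle.$$
The first term is $B_x(y)$ plus a smooth function. The second extends smoothly to $V\times V$. By (15), the third equals
$$R_xH_y+\langle H_y,\chi u_x\rangle+\langle H_y,(1-\chi)u_x\rangle.\tag{16}$$

Since $|e^{-t\psi(y,z)}|\le e^{-t\rho(z)/2}$, for each derivative $D_y$ there is an $M$ such that $\|D_yH_y\|_{(M)}$ is bounded, locally uniformly on $V$. Estimates (7) and (8) hold for every $M$. So all derivatives of the first two terms of (16) are locally bounded up to the boundary. The last term is smooth because $H_y(z)$ is smooth for $y\in V$ and $z$ near $\operatorname{supp}(1-\chi)$.

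Thus $K(x,y)-B_x(y)\in C^\infty(V\times V)$. Since $V\Subset U$ was arbitrary and $b$ does not depend on it, (2) and (3) follow.

**(P) implies (i) for layered $\mu$.** For $s\le\rho(x)/2$, the Bochner–Martinelli formula on $\{\rho>s\}$ gives $|f(x)|^2\le C\rho(x)^{2-4n}[\,|f|^2]_s$. Integrate against $\nu$ over $[0,\rho(x)/2]$ and use (P).

**(P) implies (i) when $X_0=X$ and $\mathcal A=A^\infty$.** Take $V$ to be a full collar. By the maximum principle, $\|f\|_{(M)}$ is equivalent to $\sup_\Omega\rho^M|f|$. Choose $N\ge1$ with $\|\overline{B_x}\|\le C\rho(x)^{-N}$. By (14),
$$\rho(x)^N|f(x)|\le C\|f\|+C\rho(x)^N\|f\|_{(N)}\qquad(x\in V\cap\Omega).\tag{17}$$

If (i) fails, there are $f_j$ with $\|f_j\|_{(N)}=1$ and $\|f_j\|\to0$. A subsequence converges to a holomorphic $f$, locally uniformly and in $\|\cdot\|_{(N+1)}$. By (17), for large $j$ the suprema $\|f_j\|_{(N)}$ are attained in a fixed compact subset of $\Omega$. So $f\ne0$.

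By (14), $f(x)=\lim R_xf_j$ on $V\cap\Omega$, so (8) gives $f\in A^\infty$. By (7) and locally uniform convergence,
$$\langle f-f_j,f\rangle=\langle f-f_j,\chi f\rangle+\langle f-f_j,(1-\chi)f\rangle\to0.$$
Hence $\|f\|=0$, and $f$ vanishes on $\operatorname{supp}\mu$. This set contains $X$ by (P). So $f=0$, a contradiction. ∎

**Proof of the Corollary.** Let $0<\epsilon<1$. The function $h(t)=t^{n-1}/L$ is nondecreasing, so
$$\Psi:=\int_1^\infty e^{-ts}h\,dt\ge\frac{h(1/s)}{es}\ge\frac cs.$$
By (2) and (3),
$$|K(x,x)-\pi^{-n}J\Psi|\le C+C\int_1^\infty e^{-ts}t^{\epsilon-1}h\,dt.$$
The range $t\le1/s$ contributes at most $Cs^{-\epsilon}h(1/s)$, and the range $t\ge1/s$ at most $Cs^{1-\epsilon}\Psi$. So the whole error is $O(s^{1-\epsilon}\Psi)$. ∎

## 8. Proof of Theorem 2

All statements here are local in $\zeta$. We use the following consequence of the Landau–Kolmogorov inequalities in $(\zeta,\log t)$: a symbol in some $S^e$ which is $O(t^{e'+\epsilon})$ for every $\epsilon>0$ lies in $S^{e'}$.

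**The singularity determines $b$.** Suppose $a(\zeta,t)\in S^e$ and $\int_1^\infty e^{-t\psi}\tilde a\,dt$ is smooth up to the boundary. We claim that $a\in S^{-\infty}$.

Fix $y=\zeta$. Choose a curve $x(\tau)$ in $X$ with $x(0)=\zeta$ and $\operatorname{Im}\psi(x(\tau),\zeta)=\tau$. This is possible because $\partial\rho|_{TX}$ is imaginary and nonzero. By (1), $p(\tau)=\operatorname{Re}\psi(x(\tau),\zeta)\asymp\tau^2$. With a small cutoff $\kappa$ equal to $1$ near $0$, put
$$A(\xi,t)=\int e^{i\xi\tau}\kappa(\tau)e^{-tp(\tau)}\tilde a(x(\tau),\zeta,t)\,d\tau.$$
Integration by parts gives, for every $N$,
$$|A|+|t\partial_tA|\le Ct^{e+\epsilon-1/2}(1+|\xi|t^{-1/2})^{-N}.\tag{18}$$

Test the smooth function along the curve against $\kappa(\tau)e^{i\lambda\tau}$. This gives
$$\int_1^\infty A(\lambda-t,t)\,dt=O(\lambda^{-\infty}).$$
To justify the restriction to $X$, push the curve inward and take the limit. Since $\partial_\tau\psi\ne0$, for fixed $\lambda$ the $\tau$-integrals are uniformly $O(t^{-\infty})$.

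By (18), the range $|t-\lambda|>\lambda/2$ contributes $O(\lambda^{-\infty})$. On the remaining range, replacing the second argument of $A$ by $\lambda$ costs $O(\lambda^{e+\epsilon-1/2})$. Since $\int A(\xi,\lambda)\,d\xi=2\pi a(\zeta,\lambda)$, we get $a=O(t^{e+\epsilon-1/2})$, locally uniformly in $\zeta$. Hence $a\in S^{e-1/2}$. Choose a new extension in this class, which is harmless by (4), and iterate. This proves the claim.

**$b$ determines $L$.** Suppose a symbol $L'$ of finite order also satisfies (13) with the same $b$, and put $\ell=L-L'$. For large $t$, $1/b$ satisfies the estimates of $S(t^{-d}L)$. So if $\ell b\in S^e$, then $\ell\in S(t^{e-d}L)$ and every $\mathcal B_p(\ell,b)$ lies in $S^e$. Subtracting the two equations (13) then gives $q\ell b\in S^{e-1}$. By iteration, $\ell\in S^{-\infty}$.

**Part 2.** The two facts just proved give necessity. Sufficiency follows from (3), because the polynomials $\beta_j$ do not depend on the measure.

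**Part 1.** Call a symbol *classical* if it has an expansion in powers $t^{\lambda-j}$ with smooth coefficients. Modulo entire functions of $\psi$, the integral $\int_1^\infty e^{-t\psi}t^\lambda dt$ equals $\Gamma(\lambda+1)\psi^{-\lambda-1}$ if $\lambda\notin\mathbb Z_{<0}$, and $(-1)^{k+1}\psi^k\log\psi/k!$ if $\lambda=-k-1$. Together with Borel's lemma, this gives the standard equivalence (see [E, (44)–(45)]) between Fefferman form of order $\lambda$ and a representation (2) whose amplitude is classical of order $\lambda$ and almost sesquiholomorphic, with leading coefficient nonzero on the boundary diagonal.

If $L$ has the stated expansion, (3) shows that $b$ is classical of order $n+\alpha-2m$ with nonzero leading coefficient. Extending it term by term gives Fefferman form.

Conversely, suppose $K$ has such a classical amplitude. Expand its diagonal value in a Taylor series $\sum s^ka_k(\zeta,t)$. Integration by parts in $t$ replaces $\psi^k\tilde a_k$ by $\partial_t^k\tilde a_k$. So (2) also holds for the extension of a classical symbol $b'(\zeta,t)\sim\sum\partial_t^ka_k$.

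Since the singularity determines $b$, we have $b-b'\in S^{-\infty}$. Thus $b$ is classical with nonzero leading coefficient. Equation (13) can then be solved recursively for a classical $L'$ of order $-\alpha-1$ with nonzero leading coefficient. Since $b$ determines $L$, we get $L-L'\in S^{-\infty}$. Finally $l_0>0$ because $L>0$. ∎

## 9. Examples and sharpness

**Theorems A and B of [E].** For $d\mu=\rho^\alpha e^gdV$, Watson's lemma shows that $L$ is classical with leading term $\Gamma(\alpha+1)e^gt^{-\alpha-1}$. This recovers Theorem A, including its leading constant. It now holds near the strictly pseudoconvex points of any smoothly bounded pseudoconvex domain.

For Sobolev order $s$, take $\alpha=2m-2s$, with $P_j$ the derivatives in the norms (15) or (16) of [E]. This gives Theorem B for both norms in the full range $m>s-\frac12$ expected there.

**Logarithmic weights and variable exponents.** Suppose $c\rho^N\le w\le C\rho^{\kappa-1}$ with $0<\kappa\le1$. Suppose also that $|Dw|\le C_{D,\epsilon}s^{-\epsilon}w$ for all $\zeta$-derivatives $D$ and all $\epsilon>0$. For $d\mu=w\,dV$, condition (i) follows from the sub-mean value inequality.

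To check (T), put $A=2(N+1)/\kappa$ and split the integral defining $W_s$ at $s^A$. For $\epsilon<\kappa/2$,
$$|DW_s|\le Cs^{-A\epsilon}W_s+Cs^{A(\kappa-\epsilon)}\le C's^{-A\epsilon}W_s.$$
Since $W_s=O(s^\kappa)$, we also have $W_s\to0$ in $C^\infty$. So Theorem 1 applies to the usual weighted Bergman space.

This class contains the power-logarithmic weights. It also contains $\rho^{\alpha(z)}e^g$ for any $\alpha\in C^\infty(\overline\Omega)$ with $\alpha>-1$. For the latter weights, (3) becomes
$$b\sim t^{n+\alpha(\zeta)}\sum_{j\ge0}t^{-j}p_j(\zeta,\log t),\qquad p_0=\frac{Je^{-g}}{\pi^n\Gamma(\alpha+1)},$$
with each $p_j$ polynomial in $\log t$.

**Singular and non-doubling measures.** Theorem 1 applies to layered measures with $\nu$ a Cantor measure starting at $0$. It also applies to $\nu=\sum\tau_k\delta_{\tau_k}$ with $\tau_k=2^{-2^k}$. This measure is not doubling, but $\nu([0,s])\ge s^2$ for small $s$.

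Theorem 1 shows that (P) is necessary. Our last result shows that (T) cannot be weakened to allow a fixed power loss per derivative.

**Proposition.** *For every $\delta\in(0,1)$ there is a smooth weight on the open unit disc with $\frac12\le w\le\frac32$ and*
$$|\partial_\theta^lW_s|\le C_ls^{-\delta l}W_s\quad\text{for all }l,$$
*whose Bergman kernel satisfies (i) but not (ii).*

*Proof.* Use $s=1-|z|^2$ and $\theta=\arg z$, so that $dV=d\sigma\,ds$ with $d\sigma=\frac12d\theta$. Let $N_k=2^k$ and $\tau_k=N_k^{-1/\delta}$. Take a nonzero $\varphi\in C_c^\infty(1,2)$ with $\varphi\ge0$ and $|\varphi'|\le\frac12$. Summing over large $k$, put
$$w=\partial_s\Big(s+\sum_k\tau_k\,\varphi(s/\tau_k)\cos N_k\theta\Big).$$
The expression in parentheses is $W_s$ on the collar, and the summands have disjoint supports. This gives the stated bounds, and (i) holds because $w\ge\frac12$.

Suppose (ii) holds. Then $K$ is smooth on $U\times U$ off the boundary diagonal. By Cauchy's formula in the second variable, $K(z,0)=\sum a_lz^l$ is smooth on the closed disc. So the $a_l$ decay rapidly, while $a_0=K(0,0)>0$.

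The reproducing property gives $\int z^{N_k}\overline{K(z,0)}\,w\,dV=0$. After integration in $\theta$, only $l=0$ and indices $l\ge N_k/2$ contribute. The latter give $O(N_k^{-\infty})$. The term $l=0$ is
$$\frac{\pi a_0}2\int_0^1(1-s)^{N_k/2}\varphi'(s/\tau_k)\,ds\asymp N_k\tau_k^2=N_k^{1-2/\delta},$$
by one integration by parts and $N_k\tau_k\le1$. This is a contradiction. ∎
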